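\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
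\newcommand{\calP}{\mathcal{P}}
\newcommand{\gotho}{\mathfrak{o}}
\newcommand{\gothU}{\mathfrak{U}}
\newcommand{\tate}[1]{\langle #1\rangle}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FEt}{\mathbf{F\acute{E}t}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tors}{\mathbf{Tors}}

\title{The perfectoid correspondence for torsors\\ under reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the correspondence between finite \'etale algebras over a perfectoid Tate ring and over its tilt to structure groups of positive dimension. For every split reductive group $G$, the $G$-torsors which are locally trivial on the adic spectrum correspond under tilting, as do the homotopy classes of isomorphisms between them. No base field and no finiteness condition is required. We also show that the analogous statement for all \'etale torsors is false: Azumaya algebras of prime degree $\ell$ admit a natural tilting bijection if and only if $\ell$ is the residue characteristic. The positive result rests on a Runge approximation theorem and a homotopy invariance theorem for perfectoid rings.
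\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fontaine and Wintenberger found that certain highly ramified $p$-adic fields have the same Galois theory as fields of characteristic $p$. Kedlaya and Liu \cite[Theorem~3.6.21]{KL} and Scholze \cite{Sch} carried this from fields to Banach rings: for a perfectoid Tate ring $A$ with tilt $A^\flat$, there is an equivalence
\begin{equation}\label{eq:fet}
\FEt(A)\simeq\FEt(A^\flat)
\end{equation}
of categories of finite \'etale algebras. Thus torsors under finite groups are the same over $A$ and over $A^\flat$.

This paper concerns torsors under reductive groups. Their transition functions are unbounded in general, so they cannot be compared by reduction modulo $p$. Their automorphism groups do not match either: $\Cp^\times$ has $p$-torsion, while $(\Cp^\flat)^\times$ has none. We show that a correspondence nevertheless exists for locally trivial torsors, and that local triviality cannot be dropped.

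\subsection{Locally trivial torsors}

Let $G$ be a split connected reductive group over $\ZZ$. A $G$-torsor over a Tate ring is \emph{locally trivial} if it is trivial over every completed residue field, or equivalently on a rational covering of the adic spectrum. For $G=\GL_n$, $\SL_n$ or $\mathrm{Sp}_{2n}$, this holds for every torsor. Two isomorphisms between torsors over a perfectoid ring $B$ are \emph{homotopic} if they are the values at $t=0$ and $t=1$ of an isomorphism over $B\tate{t^{1/p^\infty}}$.

Let $\Tors_G(A)$ be the category of pairs $(B,E)$, where $B\in\FEt(A)$ and $E$ is a locally trivial $G$-torsor over $B$. A morphism $(B,E)\to(B',E')$ consists of a map of $A$-algebras $B\to B'$ and a homotopy class of isomorphisms $E_{B'}\cong E'$.

\begin{mainthm}\label{T:A}
For every perfectoid Tate ring $A$ and every split reductive group $G$, the equivalence \eqref{eq:fet} lifts to an equivalence
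\[
\Tors_G(A)\simeq\Tors_G(A^\flat),
\]
natural in $A$ and in $G$. In particular, the isomorphism classes of locally trivial $G$-torsors over $A$ and over $A^\flat$ are in natural bijection.
\end{mainthm}

The case $G=1$ is \eqref{eq:fet}, which we use and do not reprove. The ring $A$ need not contain a perfectoid field, and $p$ need not be invertible in it.

\subsection{\'Etale torsors}

The statement one would most like is a natural bijection $H^1_{\et}(A,G)\cong H^1_{\et}(A^\flat,G)$ for all reductive $G$. This is false, already for the groups $\PGL_n$, whose torsors are the Azumaya algebras of degree $n$.

\begin{mainthm}\label{T:B}
Let $n>1$ be an integer.
\begin{enumerate}
\item[(a)] If $n$ is a power of $p$, there is a bijection $H^1_{\et}(A^\flat,\PGL_n)\cong H^1_{\et}(A,\PGL_n)$, natural in the perfectoid Tate ring $A$.
\item[(b)] If $n$ is prime to $p$, there is no family of injections $H^1_{\et}(A^\flat,\PGL_n)\to H^1_{\et}(A,\PGL_n)$ which is natural in the perfectoid $\Cp$-algebra $A$.
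\end{enumerate}
\end{mainthm}

Part (b) assumes no compatibility other than naturality. For example, quaternion algebras can be tilted if and only if $p=2$.

\subsection{Approximation and homotopy}

The proof of Theorem~\ref{T:A} has three steps. The first is a Runge theorem: for $G$ simply connected, an element of $G(A\tate T)$ which is trivial at $T=0$ can be approximated by elements defined on a larger domain (Theorem~\ref{T:runge}). The main use of the perfectoid condition is that a power series which is constant along a hypersurface $h=0$ is nearly a power series in $h^{1/p^m}T$.

The second step deduces that locally trivial torsors over $A\tate T$ come from $A$ (Theorem~\ref{T:homotopy}). The third uses this to compute torsors in a homotopy theory in which the disc is contractible. There the classifying stack of $G$ depends only on the sheaf $\calO^+/\calO^{\circ\circ}$, which is unchanged by tilting.

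For Theorem~\ref{T:B}(b), we build an Azumaya algebra in characteristic $p$ with a large finite $p$-group of symmetries. An untilt of it would have very few automorphisms, and this would force a modular representation of the group to lift to characteristic $0$.

\subsection{Contact with earlier work}

The closest results that we know in the literature are \eqref{eq:fet} and the comparison of Picard groups by Bhatt and Scholze \cite[\S9]{BS}; see also \cite{DH}. Homotopy invariance of $K$-theory for perfect rings, and with $p$-adic coefficients for many perfectoid rings, is proved in \cite{AMM}. For smooth affinoid algebras, the analogue of Theorem~\ref{T:homotopy} fails even for line bundles, by an example of Gerritzen; see \cite{KST} for this and for a substitute.

Several methods are borrowed. The use of Horrocks's theorem and of substitutions $T\mapsto aT$ goes back to Quillen and Suslin, and we use the version of Horrocks's theorem proved by \v{C}esnavi\v{c}ius and Fedorov \cite{CF}. The induction in \S\ref{subsec:caps} is modeled on Grauert's bump method in complex analysis and on Gubeladze's pyramidal descent \cite{Gub}. The passage from homotopy invariance to representability is the argument of Schlichting and of Asok--Hoyois--Wendt \cite{AHW}, in the framework of \cite{MV}; Sigloch \cite{Sig} applied it in rigid geometry. The idea of comparing characteristics after contracting the disc appears in Vezzani's work on motives \cite{Vez}. The counterexample combines the rigidity of modules over division algebras, as in Ojanguren--Sridharan \cite{OS}, with Serre's obstruction to lifting \cite{Ser}.

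\subsection{Further questions}

The two theorems leave a gap. We do not know whether tilting holds for torsors whose twisted group is isotropic, but not split, at every point. In particular, we do not settle the case of $\PGL_n$ when $n$ is divisible by $p$ and is not a power of $p$.

\section{Preliminaries}

We collect the facts about perfectoid rings and torsors which will be used later.

\subsection{Perfectoid rings}

\begin{convention}
Fix a prime $p$. Tate rings are complete and uniform. We normalize the points $x$ of the Gel'fand spectrum $\calM(A)$ by fixing $|\varpi(x)|$ for a topologically nilpotent unit $\varpi$, and we always use the spectral norm. The completed residue field at $x$ is $\calH(x)$. The \emph{reduction} of $A$ is $A^\circ/A^{\circ\circ}$. A \emph{rational neighborhood} of $x$ is a Laurent domain whose defining inequalities are strict at $x$. If one is chosen for each $x$, finitely many of them cover the adic spectrum.
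\end{convention}

\begin{defn}\label{D:perfectoid}
Perfectoid Tate rings are meant in Fontaine's sense. For the following facts, see \cite[\S3.6, Proposition~8.3.2]{KL} and \cite[Lectures~6--7]{SW}.

If $A$ has tilt $R$, then $A=W^b(R)/(\xi)$. Here $W^b(R)$ is the ring of Witt vectors $\sum p^i[f_i]$ with $(f_i)$ bounded, and $\xi=p+[\xi_0]u$ with $\xi_0\in R^{\circ\circ}$ and $u\in W(R^\circ)^\times$. We write $f^\sharp$ for the image of $[f]$. The functor $S\mapsto S^\sharp=W^b(S)/(\xi)$ is an equivalence from perfect Tate $R$-algebras to perfectoid $A$-algebras. It preserves spectra, rational localizations, reductions and finite \'etale maps.

For a finite rational covering of $\Spa(A,A^+)$ and any $\delta>0$, every \v{C}ech cocycle $v$ of $\calO$ of positive degree is the coboundary of a cochain of norm at most $(1+\delta)|v|$.
\end{defn}

\begin{defn}
The \emph{completed direct limit} of a filtered system of Tate rings $B_i$ is $(\varinjlim B_i^\circ)^\wedge[1/\varpi]$. Its formation commutes with $B\mapsto B\tate T$, preserves perfectoid rings, and commutes with tilting. For example, $\calH(x)$ is the completed direct limit of the rings of the rational neighborhoods of $x$.
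\end{defn}

\begin{lemma}\label{L:ideal}
Let $A$ be perfectoid with tilt $R$, let $h\in R$, and let $J_h$ be the closure of $\bigcup_m h^{1/p^m}R$. Then $A\to(R/J_h)^\sharp$ is surjective. Its kernel consists of the sums $\sum p^if_i^\sharp$ with $(f_i)$ bounded in $J_h$, and is the closure of $\bigcup_m(h^{1/p^m})^\sharp A$.
\end{lemma}
\begin{proof}
The ring $R/J_h$ is perfect and uniform \cite[Remark~3.1.6]{KL}. By the open mapping theorem, bounded sequences lift from $R/J_h$ to $R$. Hence $W^b(R)\to W^b(R/J_h)$ is surjective, and its kernel consists of the vectors with coefficients in $J_h$. Now divide by $\xi$. The last claim follows because $f\mapsto f^\sharp$ is continuous and multiplicative.
\end{proof}

The next lemma will let us dispense with a base field.

\begin{lemma}\label{L:field}
Let $A$ be a perfectoid Tate ring in which $p$ is invertible. There is a sequence $A\to A_1\to A_2\to\cdots$ of perfectoid rings such that each map $A\to A_j$ has a continuous retraction, and the completed direct limit $A_\infty$ contains a perfectoid field.
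\end{lemma}
\begin{proof}
As $p$ is invertible, $\varpi=\xi_0$ is a topologically nilpotent unit of $R=A^\flat$. Choose real numbers $0<\theta_i<p^{-i-1}$ for $i\geq0$ such that $1,\theta_0,\theta_1,\dots$ are linearly independent over $\mathbb{Q}$. Choose $a_{ij}\uparrow\theta_i$ and $b_{ij}\downarrow\theta_i$ in $\ZZ[1/p]$. Let $R_j$ be the ring of the perfected polyannulus
\[
|\varpi|^{b_{ij}}\leq|s_i|\leq|\varpi|^{a_{ij}}\qquad(0\leq i\leq j)
\]
over $R$, and put $A_j=R_j^\sharp$. The substitution $s_i\mapsto\varpi^{a_{ij}}$ gives a retraction.

On the completed direct limit $R_\infty$, we have $|s_i|=|\varpi|^{\theta_i}$ at every point. Put
\[
\sigma=[1+s_0]+\sum_{i\geq1}p^i[s_i],\qquad \sigma\xi=\sum_{i\geq0}p^i[c_i].
\]
Then $\sigma$ is a unit and $|c_0|=|\varpi|$ everywhere. The elements $\sigma\xi$ and $p\sigma$ agree in $W(R_\infty^\circ/\varpi)$, and the $i$-th Witt coordinate of $\sigma\xi$ is $c_i^{p^i}$. Hence
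\[
|c_1-1-s_0|\leq|\varpi|^{1/p}<|s_0|,\qquad |c_{i+1}-s_i|\leq|\varpi|^{1/p^{i+1}}<|s_i|\quad(i\geq1).
\]
So the absolute values of $c_0,c_1-1,c_2,c_3,\dots$ are constant on $\calM(R_\infty)$ and multiplicatively independent. A nonzero polynomial over $\Fp$ in their $p$-power roots therefore has a single dominant monomial, and is a unit of constant absolute value. These elements thus generate a complete perfect subfield $L\subset R_\infty$ with $\sigma\xi\in W(\gotho_L)$. The perfectoid field $W^b(L)/(\sigma\xi)$ maps to $A_\infty$.
\end{proof}

\subsection{Approximation and glueing of torsors}

\begin{convention}
The letter $G$ denotes a split connected reductive group over $\ZZ$, and $H$ denotes an inner twist of such a group over some ring. Then $H$ has a closed embedding into some $\GL_N$, and $\GL_N/H$ is smooth and affine \cite[\S9]{Alp}. Torsors over a ring are \'etale torsors over its spectrum.
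\end{convention}

\begin{theorem}[Elkik, Gabber--Ramero]\label{T:elkik}
Let $B$ be the completed direct limit of Tate rings $B_i$, over which $H$ is defined.
\begin{enumerate}
\item[(a)] The map $\varinjlim H(B_i)\to H(B)$ has dense image.
\item[(b)] The map $\varinjlim H^1_{\et}(B_i,H)\to H^1_{\et}(B,H)$ is bijective.
\item[(c)] The map $\GL_N(B)\to(\GL_N/H)(B)$ is open.
\end{enumerate}
\end{theorem}
\begin{proof}
The ring $\varinjlim B_i^\circ$ is henselian along $\varpi$, so \cite[Propositions~5.4.21 and~5.4.29, Theorem~5.8.14]{GR} apply. See also \cite[\S2]{BCe}.
\end{proof}

\begin{remark}\label{R:glue}
Finite projective modules glue in the following situations:
\begin{enumerate}
\item[(a)] for a fibre product of rings along a surjection (Milnor);
\item[(b)] for $Q[1/\varpi]$ and the $\varpi$-adic completion $\widehat Q$, where $\varpi$ is a nonzerodivisor in $Q$ (Beauville--Laszlo);
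\item[(c)] for rational coverings of $A$ or $A\tate T$, where $A$ is perfectoid \cite[Theorems~2.7.7 and~2.8.10, Remark~2.8.12]{KL}.
\end{enumerate}
An $H$-torsor is a $\GL_N$-torsor $F$ with a section of the affine scheme $F/H$, so $H$-torsors glue as well. The torsor obtained from two trivial torsors and a transition element $\alpha$ is trivial exactly when $\alpha$ is a product of elements coming from the two pieces.
\end{remark}

\begin{lemma}\label{L:cartan}
Let $A$ be perfectoid and let $f\in A$. Put $B=A\tate T$, and let $B_-,B_+,B_0$ be its localizations at $|f|\leq1$, $|f|\geq1$, $|f|=1$. For $H$ defined over $A$, every $\alpha\in H(B_0)$ close enough to $1$ lies in $H(B_-)H(B_+)$.
\end{lemma}
\begin{proof}
By Cartan's lemma \cite[Lemma~2.7.2]{KL} and its proof, $\alpha=g_-g_+$ with $g_\pm\in\GL_N(B_\pm)$ close to $1$. The cosets $g_-^{-1}H$ and $g_+H$ glue to a point of $(\GL_N/H)(B)$ close to the base point. By Theorem~\ref{T:elkik}(c), it lifts to some $g\in\GL_N(B)$. Then $\alpha=(g_-g)(g^{-1}g_+)$ is the desired factorization.
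\end{proof}

\subsection{Consequences of Horrocks's theorem}

\begin{theorem}[\v{C}esnavi\v{c}ius--Fedorov]\label{T:horrocks}
For any ring $B$, a $G$-torsor on $\PP^1_B$ which is trivial along the section at infinity is trivial on $\mathbb{A}^1_B$.
\end{theorem}
\begin{proof}
This is the split case of \cite[Theorem~4.2]{CF}.
\end{proof}

For $\GL_n$, the next two lemmas are due to Brewer--Costa \cite{BC} and L\"utkebohmert \cite{Lut}. For more general forms of the first, see \cite{GL}.

\begin{lemma}\label{L:bezout}
Let $V$ be a B\'ezout domain of dimension at most $1$. Then every generically trivial $G$-torsor $E$ over $V[X_1,\dots,X_d]$ is trivial.
\end{lemma}
\begin{proof}
Suppose $d=0$. The local rings of $V$ are valuation rings, so a generic reduction of $E$ to a Borel subgroup extends over $V$. As $\mathrm{Pic}(V)=0$, this reduction is trivial.

For $d>0$, let $V'$ be the localization of $V[X_1]$ at the monic polynomials. It is again a B\'ezout domain of dimension at most $1$ \cite{BC}. By induction, $E$ is trivial over $V'[X_2,\dots,X_d]$, hence after inverting one monic polynomial in $X_1$. It therefore extends to a torsor on $\PP^1$ over $V[X_2,\dots,X_d]$ which is trivial at infinity, and Theorem~\ref{T:horrocks} applies.
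\end{proof}

\begin{lemma}\label{L:gauss}
Let $K$ be a complete nonarchimedean field. A $G$-torsor over $K\tate{X_1,\dots,X_d}$ which is trivial over the completed residue field of the Gauss point is trivial. The same holds if all $p$-power roots of some of the variables are adjoined.
\end{lemma}
\begin{proof}
By Theorem~\ref{T:elkik}(b), the second claim follows from the first, and in the first the torsor is trivial on $\{|f|=1\}$ for some $f$ of norm $1$. Put $B=K\tate{X_1,\dots,X_{d-1}}$. After a change of variables and Weierstrass preparation, we may take $f\in B^\circ[X_d]$ monic, say of degree $e$.

The analytic projective line over $B$ is covered by the unit disc and the locus $|f|=\max\{1,|X_d|\}^e$. This locus contains infinity and meets the disc in $\{|f|=1\}$. Glue the given torsor to the trivial one on it. The result is algebraic by rigid GAGA over $B$ \cite[Example~3.2.6]{Con}, so Theorem~\ref{T:horrocks} applies.
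\end{proof}

\section{Runge approximation}

For a Tate ring $A$ over which $H$ is defined, put
\[
\calN_H(A)=\ker\bigl(H(A\tate T)\xrightarrow{T=0}H(A)\bigr).
\]
We show that over a perfectoid field, the elements of $\calN_G(A)$ factor through affine spaces when $G$ is simply connected. Approximating them then amounts to approximating functions.

\subsection{Polynomial elements}\label{subsec:poly}

\begin{hypothesis}
Throughout \S\ref{subsec:poly}, let $K$ be a perfectoid field, and assume that $G$ is semisimple and simply connected.
\end{hypothesis}

\begin{defn}
For a Tate $K$-algebra $B$, an element of $G(B)$ is \emph{polynomial} if it equals $\Phi(y)$ for some $m$, some $\Phi\in G(K[Y_1,\dots,Y_m])$ and some $y\in B^m$.
\end{defn}

\begin{remark}\label{R:poly}
The polynomial elements form a subgroup. They are preserved by maps of $K$-algebras, and they lift along surjections. An element of $G(B^\circ)$ with trivial reduction lies in the big cell. It is therefore a product of root elements, because the simple coroots form a basis of the cocharacter lattice. Hence it is polynomial. In particular, the subgroup of polynomial elements is open, and so also closed.
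\end{remark}

\begin{lemma}\label{L:polydisc}
For $B=K\tate{X_1^{1/p^\infty},\dots,X_d^{1/p^\infty}}$, every $\alpha\in\calN_G(B)$ is polynomial.
\end{lemma}
\begin{proof}
Let $Q\subset B\tate T$ be the filtered union of the polynomial rings
\[
\gotho_K[X_1^{1/p^m},\dots,X_d^{1/p^m},cT]\qquad(m\geq0,\ c\in K,\ 0<|c|<1).
\]
Since $|K^\times|$ is dense, $\widehat Q$ consists of the series $\sum b_iT^i\in B\tate T$ with $b_0\in B^\circ$ and $b_i\in B^{\circ\circ}$ for $i>0$. Thus $\widehat Q[1/\varpi]=B\tate T$, and $\alpha$ defines a torsor over $Q$ by Remark~\ref{R:glue}(b). This torsor descends to a generically trivial torsor over one of the displayed rings, so it is trivial by Lemma~\ref{L:bezout}.

Hence $\alpha=\beta\gamma$ with $\beta\in G(Q[1/\varpi])$ and $\gamma\in G(\widehat Q)$. Since $\beta(0)\gamma(0)=1$, we have
\[
\alpha=\bigl(\beta\,\beta(0)^{-1}\bigr)\bigl(\gamma(0)^{-1}\gamma\bigr).
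\]
The first factor is polynomial by construction. The second has trivial reduction, so it is polynomial too.
\end{proof}

\begin{lemma}\label{L:hypersurface}
Take $B$ as in Lemma~\ref{L:polydisc}, let $F\in B^\flat$ have norm $1$, and put $C=(B^\flat/J_F)^\sharp$. Then $\calN_G(B)\to\calN_G(C)$ is surjective. Consequently, every element of $\calN_G(C)$ is polynomial.
\end{lemma}
\begin{proof}
Put $Q=B\tate T\times_{C\tate T}C$. This is the ring of series in $B\tate T$ whose nonconstant coefficients vanish in $C$. By Remark~\ref{R:glue}(a), any $\alpha\in\calN_G(C)$ defines a torsor $E$ over $Q$ which is trivial over $B\tate T$.

Put $T_m=(F^{1/p^m})^\sharp T$. The norm on $B$ is multiplicative, so the maps $B\tate{T_m}\to Q$ are isometric. Their images have dense union by Lemma~\ref{L:ideal}. By Theorem~\ref{T:elkik}(b), $E$ descends to a torsor $E_m$ over some $B\tate{T_m}$. Since $|F|=1$, the inclusion $B\tate{T_m}\to B\tate T$ identifies the completed residue fields of the two Gauss points. So $E_m$ is trivial at the Gauss point, hence trivial by Lemma~\ref{L:gauss}.

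It follows that $\alpha=\beta\gamma$ with $\beta\in G(B\tate T)$ and $\gamma\in G(C)$. Setting $T=0$, we see that $\beta\,\beta(0)^{-1}$ lifts $\alpha$.
\end{proof}

\begin{prop}\label{P:poly}
For every perfectoid $K$-algebra $A$, every $\alpha\in\calN_G(A)$ is polynomial.
\end{prop}
\begin{proof}
The ring $R=A^\flat$ is a completed direct limit of completed perfections of reduced affinoid $K^\flat$-algebras, namely of the images of the Tate algebras indexed by the finite subsets of $R^\circ$. By Theorem~\ref{T:elkik}(a) and Remark~\ref{R:poly}, we may assume that $R$ is the completed perfection of one such algebra $R_0$. We induct on $d=\dim R_0$, starting with the zero ring.

We first compare $R_0$ with a hypersurface. Choose a finite injection $S=K^\flat\tate{X_1,\dots,X_d}\to R_0$. Choose $y\in R_0$ generating the maximal \'etale subalgebra of $R_0\otimes_S\Frac S$, and let $F\in S[Y]$ be its monic minimal polynomial there. Then $F(y)$ is $S$-torsion. After multiplying $y$ by a small nonzero element of $S$ which kills this torsion, we may assume that $F(y)=0$ and $F\in S^\circ[Y]$.

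Now $C_0=S[Y]/(F)$ is a subring of $R_0$ over which $R_0$ is finite, so its completed perfection $C$ is a closed subring of $R$. By the choice of $y$ and finiteness, there are a power $q$ of $p$ and a nonzero $h\in S$ such that $hr^q\in C_0$ for all $r\in R_0$. Taking $p$-power roots and closures, we find that the ideal $J_h$ of $R$ is contained in $C$. By Lemma~\ref{L:ideal}, the kernel $I$ of $A\to(R/J_h)^\sharp$ is contained in the closed subring $C^\sharp$ of $A$.

The ring $R/J_h$ is the completed perfection of $(R_0/h)_{\mathrm{red}}$, which has smaller dimension. By induction, the image of $\alpha$ in $\calN_G(A/I)$ is polynomial. Lift it to a polynomial element $\beta\in G(A\tate T)$, and replace $\beta$ by $\beta\,\beta(0)^{-1}$. Then $\beta^{-1}\alpha\equiv1$ modulo $I\tate T$, so $\beta^{-1}\alpha\in\calN_G(C^\sharp)$. This element is polynomial by Lemma~\ref{L:hypersurface}, and hence so is $\alpha$.
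\end{proof}

\subsection{The approximation theorem}

\begin{theorem}\label{T:runge}
Assume that $G$ is semisimple and simply connected. Let $A\to A'$ be a map of perfectoid Tate rings with dense image, and suppose that $p$ is zero or invertible in $A$. Then $\calN_G(A)\to\calN_G(A')$ has dense image.
\end{theorem}
\begin{proof}
Let $\alpha\in\calN_G(A')$. It suffices to approximate $\alpha$ by elements $\beta\in G(A\tate T)$, as we may then replace $\beta$ by $\beta\,\beta(0)^{-1}$. Suppose that $A$ contains a perfectoid field, as it does when $p=0$. By Proposition~\ref{P:poly} we have $\alpha=\Phi(y)$, and we need only approximate $y$.

Suppose that $p$ is invertible. Take $A_j$ as in Lemma~\ref{L:field}, and put $A'_j=A'\widehat\otimes_AA_j$ for $j\leq\infty$. Let $\epsilon>0$. By the previous case for $A_\infty\to A'_\infty$ and Theorem~\ref{T:elkik}(a), there are $j<\infty$ and $\beta\in G(A_j\tate T)$ with $|\alpha-\beta|<\epsilon$ over $A'_\infty\tate T$. After increasing $j$, the inequality holds over $A'_j\tate T$. Now apply the retraction $A_j\to A$ and its base change $A'_j\to A'$, which do not increase norms.
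\end{proof}

\section{Homotopy invariance}

We now trivialize torsors over $A\tate T$ by enlarging a domain in $\calM(A)$ one small piece at a time.

\subsection{An induction principle}\label{subsec:caps}

A \emph{Weierstrass domain} in $\calM(A)$ is a set of the form $\{|g_1|,\dots,|g_m|\leq1\}$ with $g_i\in A$.

\begin{lemma}\label{L:caps}
Let $A$ be a Tate ring, let $h\in A$, and let $\gothU$ be an open covering of $\calM(A)$. Let $\calP$ be a property of Weierstrass domains which passes to smaller ones. Assume the following.
\begin{enumerate}
\item[(a)] The property $\calP$ holds for some Weierstrass neighborhood of the zero locus of $h$.
\item[(b)] Let $U$ be a Weierstrass domain, let $f\in A$, and put $U_-=U\cap\{|f|\leq1\}$ and $U_+=U\cap\{|f|\geq1\}$. If $\calP$ holds for $U_-$, and if $U_+$ lies in a member of $\gothU$ and contains no zero of $h$, then $\calP$ holds for $U$.
\end{enumerate}
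Then $\calP$ holds for $\calM(A)$.
\end{lemma}
\begin{proof}
Consider the sets $Z$ which are intersections of Weierstrass domains. Each is the intersection of its Weierstrass neighborhoods, as one sees by replacing $g$ with $\varpi g^N$. Call $Z$ \emph{bad} if $\calP$ fails for all of these neighborhoods. Suppose that $\calM(A)$ is bad. By compactness, the intersection of a chain of bad sets is bad, so there is a minimal bad set $Z$. By (a), $h$ does not vanish identically on $Z$.

For $f$ not vanishing identically on $Z$, let $Z_f\subset Z$ be the set where $|f|$ is largest. Let $g\in A$, and let $O$ be an open neighborhood of the part of $Z_f$ where $|g|$ is largest. Then $Z_{f'}\subset O$ for some $f'$: take $f'=f$ if $g$ vanishes on $Z_f$, and $f'=f^Ng$ with $N$ large otherwise.

By compactness, there are $g_1,\dots,g_m\in A$ and $\delta>0$ such that any set on which each $|g_i|$ varies by less than $\delta$ lies in a member of $\gothU$. Start with $f=h$, and apply the preceding paragraph to $g_1,\dots,g_m$ in turn, shrinking $O$ each time. We obtain an element $f$ and an open set $O\supset Z_f$ which lies in a member of $\gothU$ and contains no zero of $h$. After replacing $f$ by a suitable $f^N/\varpi^M$, we have $\max_Z|f|>1$ and $Z\cap\{|f|\geq1\}\subset O$.

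By minimality, $\calP$ holds for some Weierstrass neighborhood $U'$ of $Z\cap\{|f|\leq1\}$. For a small enough Weierstrass neighborhood $U$ of $Z$, we have $U_-\subset U'$ and $U_+\subset O$. Then $\calP$ holds for $U$ by (b), a contradiction.
\end{proof}

\subsection{Torsors on relative discs}\label{subsec:discs}

\begin{hypothesis}
Throughout \S\ref{subsec:discs}, let $A$ be a perfectoid Tate ring and put $X=\Spa(A,A^\circ)$. We regard $\calN_H$ as a sheaf on $X$.
\end{hypothesis}

\begin{prop}\label{P:sc}
Let $H$ be the twist of a semisimple simply connected group $G$ by a locally trivial $G^{\mathrm{ad}}$-torsor over $A$. Then $H^1(X,\calN_H)$ is trivial.
\end{prop}
\begin{proof}
By Remark~\ref{R:glue}(c), an $\calN_H$-torsor gives an $H$-torsor $E$ over $A\tate T$, with a section at $T=0$, which is trivial over each $\calH(x)\tate T$. Any section of $E$ can be adjusted to agree with the given one at $T=0$. So it suffices to prove that every such $E$ is trivial.

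By Theorem~\ref{T:elkik}(b), each point has a rational neighborhood over which $H$ is split and $E$ is trivial. Let $\gothU$ consist of the interiors of these neighborhoods. Let $\calP$ be the property of $U$ that $E$ is trivial over $\calO(U)\tate T$. We apply Lemma~\ref{L:caps}, with $h=1$ if $p=0$ in $A$ and with $h=p$ otherwise.

To check (b), choose sections $s_\pm$ of $E$ over $U_\pm$ which agree with the given section at $T=0$. Then $s_+=s_-\alpha$ with $\alpha\in\calN_H(U_-\cap U_+)$. Over $U_+$ the group $H$ is split, and $p$ is zero or invertible. The map $\calO(U_+)\to\calO(U_-\cap U_+)$ has dense image, being a Weierstrass localization. By Theorem~\ref{T:runge}, we can change $s_+$ so that $\alpha$ is as close to $1$ as we wish. By Lemma~\ref{L:cartan}, we can then change $s_-$ and $s_+$ so that they glue.

If $p=0$, condition (a) holds for the empty domain, and the proof is complete. In general, the completed direct limit of the rings of the domains $\{|p|\leq|\varpi|^m\}$ is perfectoid of characteristic $p$. So (a) follows from the case just treated and Theorem~\ref{T:elkik}(b).
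\end{proof}

\begin{lemma}\label{L:torus}
We have $H^i(X,\calN_{\Gm})=0$ for all $i>0$.
\end{lemma}
\begin{proof}
It suffices to prove the vanishing of \v{C}ech cohomology for finite rational coverings of rational subsets $U$. Checking at each point, we see that $\calN_{\Gm}(U)$ consists of the elements $1+u$ with $u\in T\calO(U)\tate T$ and $|u|<1$.

Let $1+u$ be a cocycle with $|u|=c<1$. The additive coboundary of $u$ has norm at most $c^2$. Applying the last statement of Definition~\ref{D:perfectoid} twice, coefficient by coefficient, we find a cochain $v$ with $|v|\leq(1+\delta)c$ and $|u-dv|\leq(1+\delta)c^2$. For small $\delta$, dividing by the coboundary of $1+v$ gives a cocycle within $c^{3/2}$ of $1$. The iteration converges, so $1+u$ is a coboundary.
\end{proof}

\begin{theorem}\label{T:homotopy}
For every split reductive group $G$, every locally trivial $G$-torsor over $A\tate T$ or over $A\tate{T^{1/p^\infty}}$ is the base extension of a torsor over $A$.
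\end{theorem}
\begin{proof}
Let $E$ be a locally trivial torsor over $A\tate T$. Let $E_0$ be its restriction to $T=0$, and put $H=\Aut(E_0)$. By Lemma~\ref{L:gauss}, $E$ is trivial over each $\calH(x)\tate T$, hence locally on $X$. So the isomorphisms $E_0\to E$ which are the identity at $T=0$ form an $\calN_H$-torsor. We show that $H^1(X,\calN_H)$ is trivial.

Choose a central extension $1\to Z\to\tilde G\to G\to1$, with $Z$ a split torus, such that the derived group $G'$ of $\tilde G$ is simply connected. Then $Z'=\tilde G/G'$ is a split torus, and $\tilde G\to Z'$ has a section. Let $\tilde H$ and $H'$ be the twists of $\tilde G$ and $G'$ by $E_0$. There are exact sequences of sheaves
\[
1\to\calN_{H'}\to\calN_{\tilde H}\to\calN_{Z'}\to1,\qquad 1\to\calN_Z\to\calN_{\tilde H}\to\calN_H\to1.
\]
The first is exact on the right because $E_0$ is locally trivial. The second is exact on the right because line bundles over $\calO(U)\tate T$ are trivial locally on $U$. By Proposition~\ref{P:sc} and Lemma~\ref{L:torus}, the first sequence shows that $H^1(X,\calN_{\tilde H})$ is trivial. Since $H^2(X,\calN_Z)=0$, the second gives the same for $\calN_H$.

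Now let $E$ be locally trivial over $A\tate{T^{1/p^\infty}}$. By Theorem~\ref{T:elkik}(b), it descends to compatible torsors $E_m$ over $A\tate{T^{1/p^m}}$ for large $m$. The points at which $E_m$ is nontrivial form a compact set. By the same theorem for the residue fields, the inverse limit of these sets is empty. So some $E_m$ is locally trivial, and the first case applies.
\end{proof}

\section{The correspondence for locally trivial torsors}\label{sec:tilt}

Throughout \S\ref{sec:tilt}, let $A$ be a perfectoid Tate ring with tilt $R$. Let $\calC$ be the category of affinoid perfectoid spaces over $\Spa(R,R^\circ)$ in a fixed universe, with the topology of finite rational coverings. It carries two structure sheaves: the sheaf $\calO^\flat$ of characteristic $p$ and its untilt $\calO^\sharp$. We write $\calO$ for either one. The quotient sheaf $\overline{\calO}=\calO^+/\calO^{\circ\circ}$ is the same for both.

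\subsection{Contracting the disc}

\begin{defn}
Let $\DD\in\calC$ be the perfectoid unit disc, with coordinate $t$. We also write $t$ for $t^\sharp\in\calO^{\sharp+}(\DD)$; in either case it takes the values $0$ and $1$ at the two standard sections. A presheaf of spaces $F$ on $\calC$ is \emph{local} if it is a sheaf and $F(U)\to F(U\times\DD)$ is an equivalence for all $U$. Let $L$ be the left adjoint to the inclusion of local presheaves. A map is an \emph{$L$-equivalence} if $L$ inverts it. Limits and colimits are taken in the homotopical sense.

Let $\Delta^m\cong\DD^m$ be the locus $t_0+\cdots+t_m=1$ in $\DD^{m+1}$, the sum being formed in $\calO^\flat$. Put $(\Sing F)(U)=\operatorname{colim}_mF(U\times\Delta^m)$.
\end{defn}

\begin{remark}\label{R:formal}
We use the following formal facts about a site with an interval \cite[\S2.3]{MV}, \cite[\S4.1]{AHW}.
\begin{enumerate}
\item[(a)] The $L$-equivalences are stable under colimits and finite products. They include sheafification maps and $\DD$-homotopy equivalences.
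\item[(b)] The map $F\to\Sing F$ is an $L$-equivalence, and $\Sing F$ is $\DD$-invariant.
\item[(c)] Let $\calG\to\calG'$ be a homomorphism of sheaves of groups and $Y\to Y'$ an equivariant map. If both are $L$-equivalences, then so is the map of quotient stacks $[Y/\calG]\to[Y'/\calG']$.
\end{enumerate}
Part (c) follows from (a), since $[Y/\calG]$ is the sheafified colimit of the $Y\times\calG^m$. We put $\bB\calG=[*/\calG]$. By Remark~\ref{R:glue}(c), $\bB G(\calO)(U)$ is the groupoid of locally trivial $G$-torsors over $\calO(U)$.
\end{remark}

\begin{prop}\label{P:represent}
We have $L\bB G(\calO)\simeq\Sing\bB G(\calO)$. The fundamental groupoid of its value on $U$ is the groupoid of locally trivial $G$-torsors over $\calO(U)$ and homotopy classes of isomorphisms.
\end{prop}
\begin{proof}
Put $F=\bB G(\calO)$. For the first claim, we must show that $\Sing F$ is a sheaf. The empty covering and the simple Laurent coverings are stable under pullback, and they generate the topology \cite[Lemma~2.4.19]{KL}. So it suffices to check descent for them \cite[Appendix~C]{Hoy}.

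Let $U=U_-\cup U_+$ be a simple Laurent covering with intersection $U_0$. Then
\[
F(U\times\Delta^m)\simeq F(U_-\times\Delta^m)\times_{F(U_0\times\Delta^m)}F(U_+\times\Delta^m).
\]
By Theorem~\ref{T:homotopy}, the set $\pi_0$ of each of the four terms is constant in $m$. Under this condition, geometric realization preserves homotopy pullbacks \cite[\S4.2]{AHW}. This proves the first claim.

By the same constancy, $(\Sing F)(U)$ is the disjoint union, over the isomorphism classes of torsors $E$, of the classifying spaces of the simplicial groups $\Aut(E)(U\times\Delta^\bullet)$. The set $\pi_0$ of such a group consists of the homotopy classes of automorphisms of $E$.
\end{proof}

\subsection{Comparison of classifying stacks}

\begin{prop}\label{P:compare}
The maps $\bB G(\calO)\leftarrow\bB G(\calO^+)\to\bB G(\overline{\calO})$ are $L$-equivalences.
\end{prop}
\begin{proof}
We start with the second map. The map $G(\calO^+)\to G(\overline{\calO})$ is surjective by Hensel's lemma. In coordinates on the big cell, its kernel is $(\calO^{\circ\circ})^{\dim G}$, which is contracted by multiplication by $t$. By Remark~\ref{R:formal}(c), the surjection is an $L$-equivalence, and then so is the map of classifying stacks.

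For the first map, fix a Borel subgroup $B$ with maximal torus $S\cong\Gm^r$. Let $\calA$ stand for $\calO^+$ or $\calO$. Locally, a point of projective space has a coordinate of largest absolute value. Hence the sheaf $Y=(G/B)(\calA)$ is the same for both choices of $\calA$. As $G\to G/B$ has sections Zariski locally, $Y=G(\calA)/B(\calA)$. The \v{C}ech nerve of $Y\to*$ thus presents $\bB G(\calA)$ as the colimit of the stacks
\[
[Y^{m+1}/G(\calA)]=[Y^m/B(\calA)].
\]
The unipotent radical of $B$ is an affine space, so $S(\calA)\to B(\calA)$ is an $L$-equivalence. It remains to show that $[Y^m/S(\calO^+)]\to[Y^m/S(\calO)]$ is an $L$-equivalence.

Let $\calE(\calA)$ be the sheaf of $r$-tuples of unimodular vectors in $\bigcup_N\calA^N$. The inclusion of the unimodular vectors of length $N$ into those of length $N+1$ is null-homotopic, by the homotopies $(v,t)$ and $(tv,1)$. So $L\calE(\calA)$ is a point, and we may replace $[Y^m/S(\calA)]$ by $(Y^m\times\calE(\calA))/S(\calA)$. Dividing each vector by a largest coordinate shows that $\calE(\calO)=\calE(\calO^+)\times^{S(\calO^+)}S(\calO)$. Hence these two quotients are isomorphic.
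\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Propositions~\ref{P:represent} and~\ref{P:compare} give equivalences of presheaves
\[
\Sing\bB G(\calO^\sharp)\simeq L\bB G(\overline{\calO})\simeq\Sing\bB G(\calO^\flat)
\]
on $\calC$. Pass to fundamental groupoids, and restrict to the spectra of finite \'etale $R$-algebras. By \eqref{eq:fet} and Proposition~\ref{P:represent}, the resulting cofibred categories over $\FEt(A)\simeq\FEt(R)$ are $\Tors_G(A)$ and $\Tors_G(R)$. This gives the equivalence.

The maps in Proposition~\ref{P:compare} are natural in $G$, so the equivalence is too. For a map $A\to A'$, restriction from $\calC$ to the category $\calC'$ attached to $A'$ preserves local presheaves. So the chain of equivalences on $\calC'$ maps to the restriction of the chain on $\calC$, and this map is the identity at both ends. This proves naturality in $A$.
\end{proof}

For $G=\GL_n$ we obtain a bijection $M\mapsto M^\flat$ on isomorphism classes of finite projective modules. A finite \'etale algebra is in particular such a module, and the two ways of tilting it agree.

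\begin{prop}
The bijection $M\mapsto M^\flat$ commutes with direct sums, tensor products, duals, exterior powers, and restriction of scalars along finite \'etale maps. In particular, for $B\in\FEt(A)$ it takes the $A$-module $B$ to the $R$-module $B^\flat$.
\end{prop}
\begin{proof}
All but the last operation are covered by naturality in $G$. For the last, let $\tilde A$ be the untilt of $R\tate{t^{1/p^\infty}}$ defined by $p+[t\xi_0]u$. It specializes to $A$ at $t=1$ and to $R$ at $t=0$. In characteristic $p$ the bijection is the identity. So by naturality and Theorem~\ref{T:homotopy} for $R$, the two specializations of any finite projective $\tilde A$-module correspond to each other.

Let $\tilde B\in\FEt(\tilde A)$ be the untilt of $B^\flat\tate{t^{1/p^\infty}}$. Given $M$ over $B$, let $\tilde M$ over $\tilde B$ correspond to the base extension of $M^\flat$. Its specializations are $M$ and $M^\flat$. Now view $\tilde M$ as an $\tilde A$-module.
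\end{proof}

\section{Azumaya algebras}\label{sec:azumaya}

We conclude by proving Theorem~\ref{T:B}. Part (a) follows from what has been done. A perfect field of characteristic $p$ has no $p$-torsion in its Brauer group. Neither does a perfectoid field of characteristic $0$, since by \eqref{eq:fet} its Galois group has $p$-cohomological dimension at most $1$. So for $n$ a power of $p$, every $\PGL_n$-torsor over a perfectoid Tate ring is locally trivial, and Theorem~\ref{T:A} applies.

\subsection{An equivariant Azumaya algebra}

\begin{hypothesis}\label{H:injection}
For the remainder of \S\ref{sec:azumaya}, let $n>1$ be prime to $p$. Suppose, for a contradiction, that $E\mapsto E'$ is a natural injection as in Theorem~\ref{T:B}(b). It takes split algebras to split algebras, because these come from $\Cp^\flat$.
\end{hypothesis}

\begin{defn}
Let $k$ be the perfection of $\overline{\mathbb{F}}_p(a,b)$. Let $D$ be the symbol algebra $(a,b)$ of degree $n$, which is a division algebra over $k$. Let $K^\flat$ be the completion of $\Cp^\flat\otimes_{\overline{\mathbb{F}}_p}k$. It is a perfectoid field with residue field $k$ and divisible value group. Let $K$ be its untilt.

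Put $D'=(D\otimes_kK^\flat)'$. By naturality and injectivity, the finite splitting fields of $D'$ correspond to those of $D\otimes_kK^\flat$. So $D'$ has index $n$. Since $n$ is prime to $p$ and $|K^\times|$ is divisible, $D'$ is inertial \cite{JW}. That is, its valuation ring $\gotho_{D'}$ is Azumaya over $\gotho_K$, with a central division $k$-algebra $\overline{D}'$ as reduction. Put $H=\Aut(\gotho_{D'})$, a form of $\PGL_n$ over $\gotho_K$.
\end{defn}

\begin{lemma}\label{L:aniso}
Let $B$ be a perfectoid $K$-algebra whose norm takes values in $|K|$. Suppose that its reduction $\overline B$ is the perfection of a domain whose fraction field is purely transcendental over $k$. Then $H(B)=H(B^\circ)$. If moreover the $k$-algebra $\overline B$ is graded by $\ZZ[1/p]_{\geq0}$, then $H(\overline B)=H(\overline B_0)$. The same holds for $\Aut(D)$ over $K^\flat$.
\end{lemma}
\begin{proof}
The algebra $\overline{D}'$ remains a division algebra over $\Frac\overline B$, so its reduced norm has no nontrivial zero there. Hence $|\Nrd z|=|z|^n$ on $D'\otimes_KB$, and $\deg\Nrd z=n\deg z$ on $\overline{D}'\otimes_k\overline B$. Automorphisms preserve the reduced norm, so they preserve norms and degrees.
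\end{proof}

\begin{defn}\label{D:geometry}
Consider pairs $u=(x,y)$, where $x$ is a column and $y$ is a row of length $3$ over $D$. Let $P$ and $Z$ be the affine $k$-varieties defined by $yx=1$ and $yx=0$. The algebraic group $\Sigma=D^\times$ acts on both by $uh=(xh,h^{-1}y)$. The map $\pi(x,y)=xy$ makes $P$ a $\Sigma$-torsor over the variety $X$ of idempotents of reduced rank $n$ in $M_3(D)$. Twisting $D$ by this torsor gives an Azumaya algebra $E$ on $X$, with $\pi^*E=D\otimes\calO$. The group $\GL_3(D)$ acts on $P$ by $(\gamma x,y\gamma^{-1})$, and hence on $X$ and $E$.

Let $\Gamma\subset\GL_3(D)$ consist of the matrices $1+ze_{12}$, with $z$ in an additive subgroup of $k$ of order $p^{n^2+1}$. Over $\overline k$, the algebra $M_3(D)$ becomes $\mathrm{End}(\overline k^3\otimes\overline k^n)$. As a representation of $\Gamma$, the space $\overline k^3\otimes\overline k^n$ has a faithful direct summand $\overline k^2\oplus\overline k^{n-2}$ of dimension $n$. Choose $u_0\in P(\overline k)$ above an equivariant projector onto it. Then
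\[
\gamma u_0=u_0h_\gamma\qquad(\gamma\in\Gamma),
\]
where the elements $h_\gamma\in\Sigma(\overline k)$ are unipotent and distinct.
\end{defn}

\begin{defn}\label{D:affinoids}
Fix a $k$-basis of $D$. For $\rho>1$ in $|K^\times|$, let $P_\rho$ and $X_\rho$ be the perfections of the affinoids in $P_{K^\flat}$ and $X_{K^\flat}$ where the coordinates are bounded by $\rho$ and $\rho^2$, respectively. Let $\Sigma_1$ be the perfection of the affinoid $\{|h|\leq1,\ |\Nrd h|=1\}$. Then $\Gamma\times\Sigma_1$ acts on $P_\rho$, the group $\Gamma$ acts on $X_\rho$, and $\pi$ maps $P_\rho$ to $X_\rho$.

The cone $Z$ is a geometrically integral complete intersection. Indeed, over $\overline k$ the matrices $x$ of corank $j$ have codimension $j(2n+j)$, while the space of solutions $y$ grows in dimension only by $jn$; and $Z$ is smooth where $j=0$. Solving for $y_1$ shows that $Z$ is rational over $k$.

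It follows that $k[Z]$ is the associated graded ring of $k[P]$ for the degree filtration, and that $P_\rho$ has reduction $Z^\perf$. Choose a basis $(e_i)$ of $k[P]^\perf$ whose leading forms are a basis of $k[Z]^\perf$, and let $d_i$ be their degrees. The functions on $P_\rho$ are the convergent sums $\sum c_ie_i$ with $c_i\in K^\flat$, and their norm is
\[
\Bigl|\sum c_ie_i\Bigr|_\rho=\max_i|c_i|\rho^{d_i}.
\]
\end{defn}

\subsection{Rigidity}

Let $E'_\rho$ be the algebra over $X_\rho^\sharp$ which Hypothesis~\ref{H:injection} attaches to $E$. By naturality, there is an isomorphism $\tau\colon D'\otimes\calO\to\pi^*E'_\rho$ over $P_\rho^\sharp$. Identifying the points of a perfectoid space with those of its tilt, define
\[
c(u,h)=\tau(u)^{-1}\tau(uh)\in H\bigl((P_\rho\times\Sigma_1)^\sharp\bigr).
\]
By Lemma~\ref{L:aniso}, $c$ is integral and its reduction $\lambda(h)$ does not depend on $u$. The identity $c(u,hh')=c(u,h)c(uh,h')$ shows that $\lambda\colon\Sigma^\perf\to H_k$ is a homomorphism. Changing $\tau$ conjugates $\lambda$ by an element of $H(k)$, and restricting to a smaller $\rho$ does not change it. So up to conjugation, $\lambda$ is independent of $\rho$.

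\begin{lemma}\label{L:lambda}
On $\overline k$-points, $\lambda\colon\GL_n\to\PGL_n$ is surjective with central kernel.
\end{lemma}
\begin{proof}
Choose a noncentral $h\in D^\times$ of reduced norm $1$. It suffices to show that $\lambda(h)\neq1$. The kernel is then a normal subgroup not containing $\SL_n$, hence central, and surjectivity follows by comparing dimensions.

The matrix $\mathrm{diag}(h,h^{-1},1)$ is a product of elementary matrices. So there is a morphism $f\colon\mathbb{A}^1_k\to P$ with $f(1)=f(0)h$. Let $N$ be the perfectoid disc over $K^\flat$ with the points $0$ and $1$ identified; its untilt has the same description over $K$. Then $\pi f$ induces a map $N\to X_\rho$. The pullbacks of $E$ and $E'_\rho$ are obtained from the constant algebras $D$ and $D'$ on the disc, by glueing the fibres at $0$ and $1$ through conjugation by $h$ and through $c(f(0),h)$, respectively.

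By Lemma~\ref{L:aniso}, an automorphism of $D$ over the disc has constant reduction. So the pullback of $E$ is not isomorphic to $D\otimes\calO$. But if $\lambda(h)=1$, then $c(f(0),h)$ is conjugation by $1+z$ for some $z\in D'$ with $|z|<1$. Conjugation by $1+tz$ then identifies the pullback of $E'_\rho$ with $D'\otimes\calO$. This contradicts injectivity over $N$.
\end{proof}

\begin{lemma}\label{L:rigid}
There is a constant $w>0$ with the following property. Let $1<r<\rho$ lie in $|K^\times|$. Suppose that $g\in H(P_\rho^\sharp)$ has trivial reduction and satisfies
\[
g(uh)=c(u,h)^{-1}g(u)\,c(u,h).
\]
Then $|g-1|_r\leq(r/\rho)^w$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:lambda}, the torus $\mathrm{diag}(s,1,\dots,1)$ of $\Sigma_{\overline k}$ acts through $\lambda$ on $\mathfrak{pgl}_n$ with some nonzero weight in $\ZZ[1/p]$. Let $w$ be its absolute value, which does not depend on $\rho$.

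View $\psi=g-1$ as a matrix in a basis of $\gotho_{D'}$. We have $|\psi|_r\leq|\psi|_\rho<1$, and we may assume that $|\psi|_r\neq0$. Divide $\psi$ by a constant of absolute value $|\psi|_r$ and reduce on $P_r^\sharp$. This gives a nonzero map $\overline\psi\colon Z^\perf\to\mathrm{End}_k(\overline{D}')$. Its values are derivations because $g$ is an automorphism, and it is $\Sigma$-equivariant through $\lambda$. Each homogeneous component of $\overline\psi$ has the same two properties.

Over $\overline k$ the derivations form $\mathfrak{pgl}_n$, which is irreducible because $p\nmid n$. So the values of a nonzero homogeneous component span $\mathfrak{pgl}_n$, and one of its coordinates is a nonzero function of weight $\pm w$. The coordinates on $Z$ have weights $0$ and $\pm1$. Hence every nonzero homogeneous component of $\overline\psi$ has degree at least $w$.

By \cite[Corollary~3.6.7]{KL}, there is a matrix $\psi^\flat=\sum c_ie_i$ of functions on $P_\rho$ such that $|\psi^\flat|_\rho\leq1$ and $|\psi-(\psi^\flat)^\sharp|_r<|\psi|_r$, where $\sharp$ is applied to each entry. Choose $i$ with $|c_i|r^{d_i}=|\psi|_r$. This term contributes to $\overline\psi$, so $d_i\geq w$. Since $|c_i|\rho^{d_i}\leq1$, we get $|\psi|_r\leq(r/\rho)^{d_i}\leq(r/\rho)^w$.
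\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}(b)]
For $\gamma\in\Gamma$ we have $\gamma^*E\cong E$. By naturality, we may choose isomorphisms $\phi_\gamma\colon E'_\rho\to\gamma^*E'_\rho$. Put $\theta_\gamma(u)=\tau(\gamma u)^{-1}\phi_\gamma\tau(u)\in H(P_\rho^\sharp)$. Then
\[
\theta_\gamma(uh)=c(\gamma u,h)^{-1}\theta_\gamma(u)\,c(u,h).
\]
By Lemma~\ref{L:aniso}, $\theta_\gamma$ is integral with constant reduction. This reduction commutes with the image of $\lambda$, so it is trivial by Lemma~\ref{L:lambda}. For $\gamma,\delta\in\Gamma$, the element
\[
g_{\gamma,\delta}(u)=\theta_{\gamma\delta}(u)^{-1}\theta_\gamma(\delta u)\theta_\delta(u)=\tau(u)^{-1}\phi_{\gamma\delta}^{-1}\phi_\gamma\phi_\delta\,\tau(u)
\]
therefore satisfies the hypotheses of Lemma~\ref{L:rigid}.

Let $C$ be a completed algebraic closure of $K$. Fix $r>1$, and view $u_0$ as a $C^\flat$-point of $P_r$. Since $\Gamma$ fixes $\pi(u_0)$, we may define
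\[
\mu(\gamma)=\tau(u_0)^{-1}\phi_\gamma\tau(u_0)=c(u_0,h_\gamma)\,\theta_\gamma(u_0)\in H(\gotho_C)\cong\PGL_n(\gotho_C).
\]
Its reduction is $\lambda(h_\gamma)$, and these elements are distinct by Lemma~\ref{L:lambda}. Moreover, $\mu(\gamma\delta)^{-1}\mu(\gamma)\mu(\delta)=g_{\gamma,\delta}(u_0)$ is within $(r/\rho)^w$ of $1$. Letting $\rho$ grow, we obtain for every $m$ a homomorphism $\Gamma\to\PGL_n(\gotho_C/p^m)$ whose reduction is injective.

Let $Y$ be the open subscheme of $\mathrm{Hom}(\Gamma,\PGL_n)$ over $\ZZ_{(p)}$ which parametrizes injective homomorphisms. In characteristic $0$, an elementary abelian $p$-subgroup of $\PGL_n\subset\GL_{n^2}$ is diagonalizable, so its order is at most $p^{n^2}$. Thus $Y$ has empty generic fibre. Being of finite type, it is killed by some $p^N$. But we have produced a point of $Y$ with values in $\gotho_C/p^{N+1}$, where $p^N\neq0$. This contradicts Hypothesis~\ref{H:injection}.
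\end{proof}

\end{document}
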